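# Summation and integration in subquadratic time, with faster algorithms for the zeta and gamma functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Euler–Maclaurin formula, Pinelis's alternative to it, and the standard quadrature rules all take essentially quadratic time to produce $p$ bits. We show that the exponent 2 can be lowered for sums and integrals of closed-form functions in general. For holonomic summands with algebraic coefficients we lower the best known exponent from $3/2$ to $4/3+\varepsilon$. In particular, at arbitrary complex arguments, $\zeta(s)$ can be computed in $\tilde O(p^{3/2})$ bit operations and $\Gamma(z)$ in $O(p^{4/3+\varepsilon})$.

## 1. Introduction

Call $f$ *admissible* if it is holomorphic and polynomially bounded in a sector $|\arg(x+x_0)|<\theta_0$, where $x_0,\theta_0>0$. Its Ramanujan sum is
$$
\mathcal R(f)=\lim_{\epsilon\downarrow0}\Big(\sum_{n\ge0}f(n)e^{-\epsilon n}-\int_0^\infty f(x)e^{-\epsilon x}\,dx\Big).
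$$
If the series and the integral converge at $\epsilon=0$, this is their difference. If $F'=f$, then $\mathcal R(f)-F(0)$ is the generalized sum computed by the Euler–Maclaurin formula and by Pinelis's formula [16, §5].

Pinelis's aim was to compute such sums quickly to very high precision. His formula, like Euler–Maclaurin, evaluates on the order of $p$ terms to $p$ bits each.

Throughout, *computing* a number means approximating it within $2^{-p}$, and time is counted on a multitape Turing machine. We write $\tilde O(T)$ for $T(\log p)^{O(1)}$. Time $O^*(T)$ means that for every $\varepsilon>0$ there is an algorithm with running time $O(Tp^\varepsilon)$.

Functions are fixed as $p\to\infty$. Complex constants (arguments, coefficients, initial values) are arbitrary unless stated otherwise. They are supplied by oracles that deliver $p$ bits in time $\tilde O(p)$.

### Previous results

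- For general summands and integrands that can be evaluated in quasilinear time, the classical methods give $\tilde O(p^2)$; see [13, 16, 17]. I know of no earlier subquadratic bound, even for elementary functions.
- Johansson [11, 12] obtained $\tilde O(p^{3/2})$ for sums of holonomic functions that are regular at infinity and have algebraic data. This includes $\zeta(s)$ at algebraic $s$.
- For $\zeta(s)$ at arbitrary $s$, the best bound was $\tilde O(p^2)$. Borwein and Borwein [1] stated the exponent $3/2$ in 1988 without giving an algorithm. Johansson [11], [12, footnote 1] reports that every method known to him misses this claim by a factor $p^{1/2}$.
- For $\Gamma(z)$ at arbitrary $z$, the best bound, $\tilde O(p^{3/2})$, dates from the 1980s [1, 2]; see the survey [10].

| Problem | Previous exponent | This paper |
|---|---|---|
| Sums and integrals of closed-form functions | $2$ | $<2$ |
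| Holonomic sums, arbitrary complex coefficients | $2$ | $7/4$ |
| $\zeta(s)$, $\zeta(s,a)$, $L(s,\chi)$ at arbitrary $s$ | $2$ | $3/2$ |
| Holonomic sums, algebraic coefficients | $3/2$ | $4/3+\varepsilon$ |
| $\zeta(1/2)$; Stieltjes, Glaisher and Khinchin constants | $3/2$ | $4/3+\varepsilon$ |
| $\Gamma(z)$ at arbitrary $z$ | $3/2$ | $4/3+\varepsilon$ |

### New results

**Theorem 1.** *Let $I=[0,1]$ or $[0,\infty)$. Let $u=(u_1,\dots,u_m)$ be holomorphic near $I$ and satisfy $u'=P(u)$, where $P$ is a polynomial map with rational coefficients. Suppose that $u$ is polynomially bounded on $I$, and that $u(x)$ can be computed in time $O^*(p)$ for $x\in I$ with $x=O(p)$. Let $f$ be a polynomial in $u$ with rational coefficients. Then the following can be computed in time*
$$O^*\big(p^{\,2-2/(m+9)}\big):$$

*(a) the integral $\int_0^1f$;*

*(b) the sum $\mathcal R(f)$, and $\int_0^nf$ for an integer $n=O(p)$, provided that $I=[0,\infty)$ and $f$ is admissible.*

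Complex constants are allowed, as components with derivative zero. Part (a) covers every expression built from constants, $x$, field operations, $\exp$, $\log$, algebraic functions, holonomic functions over $\overline{\mathbb Q}$ and their local inverses, provided that no subexpression meets a singular point on $[0,1]$. Indeed, take as components all subexpressions, together with the derivatives and reciprocals that appear when they are differentiated. These can be evaluated in time $\tilde O(p)$ [3, 5, 9].

Part (b) covers all four examples of [16], including the non-holonomic one involving $\operatorname{erf}^{-1}$.

Next consider linear equations with polynomial coefficients,
$$
q_\nu g^{(\nu)}+\dots+q_1g'+q_0g=0,\qquad \deg q_k\le\deg q_\nu\ \text{ for all }k. \tag{1}
$$
By Fuchs's criterion, the degree condition holds for every equation that is regular at infinity.

**Theorem 2.** *Let $f$ be an admissible solution of (1), where $q_k\in\mathbb C[x]$ and $q_\nu$ has no zero on $[0,\infty)$. Then $\mathcal R(f)$ can be computed in time $\tilde O(p^{7/4})$. The time is $\tilde O(p^{3/2})$ if $f,\dots,f^{(\nu-1)}$ can be computed in time $\tilde O(p)$ at each integer $0\le n=O(p)$.*

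**Theorem 3.** *Let $g$ satisfy (1) with $q_k\in\overline{\mathbb Q}[x]$. Suppose that either*

*(a) $f=g$, and $q_\nu$ has no zero on $[0,\infty)$; or*

*(b) $f(x)=g(a+2\pi x)$ with $a\in\mathbb C$ arbitrary, and $q_\nu$ has no zero on $a+[0,\infty)$.*

*If $f$ is admissible, then $\mathcal R(f)$ can be computed in time $O^*(p^{4/3})$.*

The consequences for special functions are stated and proved in Section 7.

### The method and its sources

We replace the sum by a rule with about $H$ nodes and $p/H$ derivatives at each node. The same differential operator is applied at every node. The differential equation of the summand turns this operator into a single polynomial, which we evaluate at all nodes simultaneously. The individual derivative values are never computed.

For integrals, the rule is Kress's derivative-corrected trapezoidal rule [15]; see also Brune [4]. Section 2 extends it to sums. Section 3 adapts the multipoint evaluation method of Kedlaya and Umans [14]. The balance that gives $4/3$ resembles the one in Harvey's multimodular algorithm for Bernoulli numbers [8]. We use standard fast integer and polynomial arithmetic [3, 6] freely.

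## 2. The summation formula

Call an error *negligible* if it is $O(e^{-cp})$ for some fixed $c>0$. It suffices to achieve negligible error, since $p$ can be replaced by a constant multiple of itself.

### 2.1 Kernels

For $\delta>0$ put $K_\delta(x)=\pi\cot(\pi x/\delta)$, and put $K_0(x)=-\pi i\operatorname{sgn}\operatorname{Im}x$. These kernels are odd, and
$$
K_\delta(x)=-\pi i\Big(1+2\sum_{j\ge1}e^{2\pi ijx/\delta}\Big)\qquad(\delta>0,\ \operatorname{Im}x>0). \tag{2}
$$
For real $\alpha<\beta$ let
$$
S_\delta(\varphi)=\delta\sum_{x\in\delta\mathbb Z\cap(\alpha,\beta)}\varphi(x),\qquad S_0(\varphi)=\int_\alpha^\beta\varphi .
$$
Take a positively oriented simple contour that crosses the real axis only at $\alpha$ and $\beta$ and avoids the poles of $K_\delta$. If $\varphi$ is holomorphic on and inside it, then for $\delta\ge0$
$$
S_\delta(\varphi)=\frac1{2\pi i}\oint\varphi K_\delta. \tag{3}
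$$

Apply this to $f(x)e^{-\epsilon x}$ with $f$ admissible. Letting $\beta\to\infty$ and then $\epsilon\downarrow 0$ gives
$$
\mathcal R(f)=f(0)-\int_0^{1/2}f+\frac1{2\pi i}\int_{\mathcal C}f\,(K_1-K_0). \tag{4}
$$
Here $\mathcal C$ bounds the region $\operatorname{Re}x\ge\frac12$, $|\operatorname{Im}x|\le\theta\operatorname{Re}x$, with $\theta$ small. By (2), the kernel decays exponentially along $\mathcal C$. Thus $\mathcal R(f)$ exists, and it depends holomorphically on holomorphic parameters of $f$ when the growth bounds are locally uniform.

### 2.2 Replacing a fine grid by a coarse one

Let $J\ge1$ and $\kappa\in\{1,2,\dots\}\cup\{\infty\}$. Let $C$ be the polynomial of degree at most $2J$ such that, for integers $|j|\le J$,
$$
C(j)=\begin{cases}1&\text{if }\kappa\mid j,\\0&\text{otherwise.}\end{cases}
$$
Here $\infty\mid j$ means $j=0$. The polynomial $C$ is even, and Lagrange's formula gives
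$$
(2J)!\,C(t)=\sum_{|j|\le J,\ \kappa\mid j}(-1)^{J-j}\binom{2J}{J+j}\prod_{|k|\le J,\ k\ne j}(t-k).
$$
So $(2J)!\,C$ has integer coefficients of $O(J\log 2J)$ bits. For $J\le p$, a product tree computes it in time $\tilde O(J^2)$. The absolute values of the coefficients of $C$ sum to at most $(2J+2)^{2J}/(2J)!\le e^{2J+2}$.

With $D=d/dx$ and $h>0$, define
$$
L=L_{\kappa,h,J}=C\Big(\frac{hD}{2\pi i}\Big).
$$

**Lemma 4.** *Let $\delta=h/\kappa$. Let $\alpha<\beta$ be midpoints between consecutive points of $\delta\mathbb Z$ (of $h\mathbb Z$ if $\kappa=\infty$), and let $\eta\ge h$. Suppose that $J$, $\beta-\alpha$, $\eta$, and $\kappa$ if finite, are at most $p^{O(1)}$. Let $\varphi$ be holomorphic on the rectangle $[\alpha,\beta]+i[-\eta,\eta]$, with $|\varphi|\le M$ on the rectangle and $|\varphi|\le\mu$ on its vertical sides. Then*
$$
|S_\delta(\varphi)-S_h(L\varphi)|\le p^{O(J)}\big(\mu+Me^{-5J\eta/h}\big).
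$$

*Proof.* Use (3) on the boundary of the rectangle and integrate by parts. Since $C$ is even, the difference equals
$$\frac1{2\pi i}\oint\varphi\,(K_\delta-LK_h).$$

On the top side put $z=e^{2\pi ix/h}$. The operator $L$ multiplies $z^j$ by $C(j)$. By (2) and the definition of $C$, all terms with $j\le J$ cancel. Hence
$$
|K_\delta-LK_h|\le2\pi\sum_{j>J}(1+|C(j)|)\,|z|^j .
$$
We have $|C(j)|\le e^{2J+2}j^{2J}\le e^{2J+2}(2J)!\,e^j$ and $e|z|\le e^{-5\eta/h}$. The sum is therefore at most $p^{O(J)}e^{-5J\eta/h}$. By oddness, the same bound holds on the bottom side.

On the vertical sides $|K_\delta|\le\pi$, and the distance to $h\mathbb Z$ is at least $hp^{-O(1)}$. Cauchy's estimate gives $|(hD)^kK_h|\le k!\,p^{O(k+1)}$ there. Hence $|LK_h|\le p^{O(J)}$. ∎

### 2.3 Smooth cutoffs

For an integer $X>0$ define the entire function
$$
w_X(y)=\frac1{\sqrt\pi}\int_{-\infty}^{\sqrt p\,(y/X-1)}e^{-t^2}dt .
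$$
It satisfies an equation with integer coefficients:
$$
X^2w_X''=-2p\,(y-X)\,w_X' . \tag{5}
$$
Integrating horizontally shows that, for $y=x+it$,
$$
\exp\Big(p\,\frac{t^2-(x-X)^2}{X^2}\Big)\ \ge\ \begin{cases}|w_X(y)|&\text{if }x\le X,\\ |1-w_X(y)|&\text{if }x\ge X.\end{cases} \tag{6}
$$
In particular, $|w_X(y)|\le2e^{pt^2/X^2}$ everywhere.

Let $f(x)=g(a+\lambda x)$ be admissible, where $a\in\mathbb C$ and $\lambda\in\{1,2\pi\}$. Put $y_n=a+\lambda n$. Fix $\theta\in(0,1/20]$ so small that the sector of $g$ contains all $y$ with $\operatorname{Re}y$ large and $|\operatorname{Im}y|\le4\theta\operatorname{Re}y$.

Fix $\gamma\in(0,1)$. Choose powers of two $H\asymp p^\gamma$ and $N\in[p,2p)$, and an integer $J\asymp p/H$ with $J\ge\lambda p/(\theta H)$.

For each of the $O(\log p)$ scales $X=H,2H,4H,\dots,N/2$, put
$$
W_X=w_X-w_{2X},\qquad h_X=\lambda X/H,\qquad L_X=L_{X/H,\,h_X,\,J}.
$$
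Choose two vertical lines, each midway between consecutive points $y_n$, with real parts $X/2+O(1)$ and $3X+O(1)$. Let $\mathcal N_X$ be the set of points of $a+h_X\mathbb Z$ between these lines. It has $O(H)$ elements.

**Proposition 5.** *Up to a negligible error,*
$$
\lambda\mathcal R(f)=\lambda\!\!\sum_{\substack{n\ge0\\ \operatorname{Re}y_n\le2H}}\!\!\big(g\,(1-w_H)\big)(y_n)\;+\;\sum_Xh_X\sum_{y\in\mathcal N_X}L_X(gW_X)(y)\;-\;\mathcal I, \tag{7}
$$
*where*
$$
\mathcal I=\int_a^{a+N/2}g+\int_{a+N/2}^{a+2N}g\,(1-w_N).
$$

*Proof.* By definition, $\lambda\mathcal R(f)$ is the limit as $\epsilon\downarrow0$ of
$$\lambda\sum_{n\ge0}g(y_n)e^{-\epsilon y_n}-\int_a^{a+\infty}g(y)e^{-\epsilon y}\,dy.$$
Split $g=gw_N+g(1-w_N)$.

*The part $gw_N$ is negligible, uniformly for $0<\epsilon\le1$.* Choose a line $\operatorname{Re}y=\alpha=N/2+O(1)$ midway between consecutive $y_n$. By (6), the sum and the integral to its left are negligible. By (3), the rest equals
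$$
\frac1{2\pi i}\int g(y)w_N(y)e^{-\epsilon y}\,(K_\lambda-K_0)(y-a)\,dy,
$$
taken along the boundary of the region $\operatorname{Re}y\ge\alpha$, $|\operatorname{Im}(y-a)|\le\theta\operatorname{Re}y$.

On the vertical side, the kernel is bounded and $|w_N|\le e^{-p/5}$. On the two rays, the kernel is $O(e^{-\theta\operatorname{Re}y})$ because $\lambda\le2\pi$. There (6) gives $|w_N|\le2e^{5\theta^2p}$ for $\operatorname{Re}y\le2N$, and $|w_N|\le2$ for $\operatorname{Re}y\ge2N$. So the rays contribute at most
$$p^{O(1)}e^{5\theta^2p-\theta N/2}\le p^{O(1)}e^{-\theta p/4}.$$

*The part $g(1-w_N)$.* Here we may set $\epsilon=0$. By (6), the integral is $\mathcal I$ up to a negligible error. In the sum, write
$$1-w_N=(1-w_H)+\sum_XW_X.$$
Again by (6), we may truncate the first sum as in (7), and restrict the sum of $gW_X$ to the points between the two chosen lines.

Apply Lemma 4, translated by $a$, to $gW_X$, with $\delta=\lambda$, $h=h_X$ and $\eta=\theta X$. For large $p$, (6) allows $\mu=e^{-p/5}$ and $M=e^p$. Also $J\eta/h\ge p$. Since $J\log p=o(p)$, the error is negligible. ∎

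## 3. Evaluating integer polynomials at high precision

The numerical multipoint evaluation bound of Ghosh, Harsha, Herdade, Kumar and Saptharishi [7] charges $p$ bits for every coefficient. We need a bound that charges only for the bits actually present.

**Proposition 6.** *Fix $m$. Let $Q\in\mathbb Z[x_1,\dots,x_m]$ have partial degrees at most $J$ and coefficients of at most $\tau$ bits, where $1\le J,\tau=\tilde O(p)$. Consider $H\le p^{O(1)}$ points of $\mathbb C^m$ whose coordinates have modulus at most $p^{O(1)}$. The values of $Q$ at these points can be computed in total time*
$$O^*(J^m\tau+Hp).$$

*Proof.* Fix $\varepsilon>0$ and let $b=\lceil p^\varepsilon\rceil$.

*Step 1: reduction to low degree.* Write the coefficients in binary. Then $Q=Q_0(2,x_1,\dots,x_m)$, where $Q_0(x_0,\dots,x_m)$ has coefficients in $\{0,\pm1\}$ and degree less than $\tau$ in $x_0$.

Next write all exponents in base $b$, introducing a variable for each power $x_j^{b^k}$ that is needed. This expresses $Q_0$ as a polynomial $F$ in $n=O_\varepsilon(1)$ variables, with partial degrees less than $b$ and coefficients in $\{0,\pm1\}$. Moreover,
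$$b^n\le b^{m+1}(J+1)^m\tau .$$
Let $G(z_0,z)=z_0^{nb}F(z/z_0)$ be its homogenization.

*Step 2: exact evaluation of $G$.* We claim that $G$ can be evaluated at $M$ integer points with $B$-bit coordinates, where $M,B\le p^{O(1)}$, in time $\tilde O(b^{n+3}+b^2MB)$.

The values have $O(bB)$ bits. They are therefore determined by their residues modulo the primes $\ell\le O(bB)$. Fast reduction and Chinese remaindering cost $\tilde O(bB)$ per point.

Lift each reduced point to $[0,\ell)^{n+1}$. It now suffices to evaluate $G$ over $\mathbb Z$ at $O(MbB)$ points with $O(\log p)$-bit coordinates. These values have $O(b\log p)$ bits, so they are determined by their residues modulo the primes $\ell'\le O(b\log p)$.

For each $\ell'$, tabulate $G$ on all of $\mathbb F_{\ell'}^{\,n+1}$ by substituting one variable at a time. All the tables together cost $\tilde O(b^{n+3})$. They do not depend on $\ell$. The $\tilde O(b^2MB)$ table lookups are done together by sorting. This proves the claim.

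*Step 3: complex points.* At each given point, approximate the vector of powers $x_j^{b^k}$ by $2^{-B_0}(\mathbf r+i\mathbf s)$ with $\mathbf r,\mathbf s\in\mathbb Z^n$. Within distance 1 of that vector, each monomial of $F$ has modulus at most $p^{O(J+\tau)}$. Hence some $B_0=\tilde O(p)$ gives the required accuracy.

The polynomial $t\mapsto G(2^{B_0},\mathbf r+t\mathbf s)$ has degree at most $nb$. Evaluate it at $t=0,\dots,nb$ by Step 2, interpolate, set $t=i$, and divide by $2^{nbB_0}$. Naive interpolation costs $\tilde O(b^3p)$ per point.

The total time is $\tilde O(b^{m+4}J^m\tau+b^3Hp)$. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

## 4. Proof of Theorem 1

Put $n=m+6$, and choose a power of two $H\asymp p^{1-2/(n+3)}$. In this section $J=O(p/H)$, so both $J^{n+2}$ and $Hp$ are $O(p^{2-2/(m+9)})$.

**Evaluating the rule.** Suppose that a vector $z$ of at most $n-1$ functions satisfies a polynomial system $z'=V(z)$, and let $\varphi=U(z)$. Assume that $U$ and $V$ have bounded degree, and that their coefficients and $h$ are rationals of $O(\log p)$ bits. Adjoin one more variable $c$, standing for the constant $1/(2\pi i)$. Then
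$$
L\varphi=Q(z,c),\qquad Q=C\Big(hc\sum_jV_j\frac{\partial}{\partial z_j}\Big)U .
$$

Each application of the derivation raises the degree by $O(1)$. It lengthens the numerators and the common denominator by $O(\log p)$ bits. So Horner's rule works with polynomials that have $O(J^n)$ coefficients of $\tilde O(J)$ bits, and it produces $Q$ in time $\tilde O(J^{n+2})$.

Now take $\tilde O(H)$ nodes at which $|z|\le p^{O(1)}$ and $z$ can be computed in time $O^*(p)$. By Proposition 6, the values of $L\varphi$ at all these nodes cost
$$
O^*(J^{n+2}+Hp)=O^*\big(p^{2-2/(m+9)}\big). \tag{8}
$$

**Integrals.** We treat $\int_A^B\varphi$ in three cases:

- $\varphi=f$ on $[0,1]$;
- $\varphi=f$ admissible, with integer endpoints $1\le A<B\le2A=O(p)$;
- $\varphi=f(1-w_N)$ on $[N/2,2N]$, with $f$ admissible.

There is a fixed complex neighborhood $\Omega$ of $[0,1]$ such that, in each case and for large $p$, the function $\varphi$ is holomorphic and bounded by $e^p$ on $A+(B-A)\Omega$.

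Use the double exponential substitution [17]
$$
x=A+(B-A)\xi(t),\qquad \xi(t)=\frac1{1+e^{-2\sinh t}},\qquad \xi'=(e^t+e^{-t})\,\xi(1-\xi).
$$
For $|\operatorname{Im}t|\le1$ we have $|\operatorname{Re}(2\sinh t)|\ge\frac12(e^{|\operatorname{Re}t|}-1)$. Combining this with compactness gives a fixed $\eta>0$ with the following properties. The function $\xi$ maps the strip $|\operatorname{Im}t|\le\eta$ holomorphically into $\Omega$, and on that strip
$$\xi'(t)=O\big(\exp(-\tfrac14e^{|\operatorname{Re}t|})\big).$$

Let $\psi(t)=\varphi(x(t))x'(t)$. Apply Lemma 4 to $\psi$ with
$$\kappa=\infty,\qquad h=1/H,\qquad J=\lceil p/(\eta H)\rceil,\qquad \beta=-\alpha\in[\log8p,\ 1+\log8p].$$
We may take $M=p^{O(1)}e^p$ and $\mu=p^{O(1)}e^{-p}$, and the two tails of the integral are negligible. Hence $\int_A^B\varphi=S_h(L\psi)$ up to a negligible error. This sum has $O(H\log p)$ nodes.

By (5), the $m+5$ functions
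$$u(x(t)),\quad w_N(x(t)),\quad w_N'(x(t)),\quad \xi(t),\quad e^t,\quad e^{-t}$$
satisfy a polynomial system of the kind considered above, and $\psi$ is a polynomial in them. At the nodes they have size $p^{O(1)}$ and can be computed in time $O^*(p)$; for $w_N$ see Section 5. So (8) applies.

This proves (a). By dyadic subdivision, it also covers the integrals in (b) and the quantity $\mathcal I$.

**Sums.** Use (7) with $a=0$ and $\lambda=1$. The first sum has $O(H)$ terms. For the second, write
$$L_X(fW_X)=L_X(fw_X)-L_X(fw_{2X}).$$
Apply (8) with $z=(u,x,w_{X'},w_{X'}')$ for $X'=X$ and $X'=2X$. There are only $O(\log p)$ scales, so (b) follows. ∎

## 5. Linear differential equations

In this section, $q\Phi'=B\Phi$ is a system in which $q$ is a polynomial and $B$ is a polynomial matrix. The dimension and the degrees are bounded, and the coefficients have modulus at most $p^{O(1)}$.

Call the system *arithmetic* if its coefficients are integers of a fixed number field, with $O(\log p)$-bit coordinates in a fixed integral basis.

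The first lemma is a uniform form of classical results [5, 9].

**Lemma 7.** *Consider a disc with center $c$ and radius $\rho$, where $|c|,\rho,1/\rho\le p^{O(1)}$. Suppose that $|q|\ge p^{-O(1)}$ and $\rho\|B/q\|=O(p)$ on this disc. Then the transition matrix between any two points within $\rho/4$ of $c$ can be computed in time $\tilde O(p^{3/2})$. For an arithmetic system, the time is $\tilde O(p)$.*

*Proof.* By Grönwall's inequality, all transition matrices within the disc have norm $e^{O(p)}$. By Cauchy's estimate, $O(p)$ terms of the Taylor series at the starting point $z$ suffice.

The Taylor coefficients satisfy a recurrence of bounded order. The partial sum is therefore given by a product of $O(p)$ matrices $M(k)$, whose entries are affine in $k$, divided by $\prod_k\big((k+1)q(z)\big)$. The product of the norms of the factors, and the reciprocal of the divisor, are at most $2^{\tilde O(p)}$. So working precision $\tilde O(p)$ suffices.

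With $r=\lceil\sqrt p\rceil$, expand $M(k+r-1)\cdots M(k)$ as a polynomial in $k$. Evaluate it at $k=0,r,2r,\dots$ by fast multipoint evaluation, and multiply the results. This costs $\tilde O(p^{3/2})$.

In the arithmetic case, approach each endpoint through Gaussian rationals with $O(2^j+\log p)$ bits, at distance at most $\rho\,2^{-2^j}/100$ from it. Here $j=0,1,\dots$, and we stop when $2^j\asymp p$. A step at level $j$ needs $O(p/2^j)$ Taylor terms, so exact binary splitting performs it in time $\tilde O(p)$. There are $O(\log p)$ steps. ∎

We use three consequences.

1. By (5), the values $w_X(y)$ and $w_X'(y)$ cost $\tilde O(p)$ for $|y|=O(X)$ and $X=O(p)$. Use the vector $(w_X,Xw_X')$, which equals $(\frac12,\sqrt{p/\pi})$ at $y=X$.
2. The companion matrix of (1) is bounded at infinity. A segment of length $O(p)$ on a fixed ray avoiding the zeros of $q_\nu$ can be traversed with $O(\log p)$ discs satisfying the hypotheses of the lemma. So a solution, its derivatives and its integral can be computed there in time $\tilde O(p^{3/2})$. If (1) has algebraic coefficients, the time is $\tilde O(p)$.
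3. The same two bounds hold for $\mathcal I$. On the second interval in its definition, use the tensor product of the companion system with the system for $(1-w_N,Nw_N')$, and adjoin the integral. The resulting matrix is bounded because $N\asymp p$.

**Lemma 8.** *Let $L=\sum_{k=0}^nc_kD^k$, where $1\le n\le p$ and $|c_k|\le p^{O(n)}$. Then*
$$L\Phi=q^{-n}Q\,\Phi$$
*for a polynomial matrix $Q$ of degree $O(n)$ whose coefficients have modulus at most $p^{O(n)}$.*

*(a) $Q$ can be computed to $\tilde O(p)$ bits in time $\tilde O(np)$.*

*(b) If the system is arithmetic and $c_k\in\mathbb Z$, then $Q$ has $\tilde O(n)$-bit coefficients and can be computed exactly in time $\tilde O(n^2)$.*

*Proof.* Let $r$ bound the degrees of $q$ and $B$. Put $\Psi_k=q^k\Phi^{(k)}$, with $\Psi_k=0$ for $k<0$, and put $T_k=q^k\sum_{j\le k}c_j\Phi^{(j)}$. Differentiating the system $k$ times gives
$$
\Psi_{k+1}=\sum_{j=0}^rq^j\Big[\binom kjB^{(j)}-\binom k{j+1}q^{(j+1)}\Big]\Psi_{k-j}.
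$$
Also $T_{k+1}=qT_k+c_{k+1}\Psi_{k+1}$.

Thus the vector $(\Psi_k,\dots,\Psi_{k-r},T_k)$ is advanced by a block triangular polynomial matrix of bounded dimension and degree. The matrix $Q$ can be read off from the product of $n$ such matrices.

In every subproduct the $c_k$ enter linearly, so all coefficients have modulus at most $p^{O(n)}$. In case (b), this holds under every embedding of the number field. Each level of a balanced product tree has total degree $O(n)$. This proves (b).

For (a), first scale the $c_k$ to have modulus at most 1. Each factor then has norm $p^{O(1)}$, so rounding errors grow by a factor of at most $p^{O(n)}$. Use the same tree with precision $\tilde O(p)$. ∎

## 6. Proofs of Theorems 2 and 3

For $X'\in\{X,2X\}$, consider the vector
$$\Phi=(g,g',\dots,g^{(\nu-1)})\otimes(w_{X'},w_{X'}').$$
By (1) and (5), it satisfies a system as in Section 5, with $q=X'^2q_\nu$. For large $p$ we have $|q|\ge1$ at the nodes.

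By Lemma 8, evaluating (7) reduces to three tasks:

- computing $\mathcal I$;
- computing $\Phi$ at $\tilde O(H)$ points;
- constructing $O(\log p)$ polynomial matrices of degree $O(J)$, and evaluating each at $O(H)$ nodes.

**Proof of Theorem 2.** Take $a=0$ and $\lambda=1$, so that the nodes are integers of size $O(p)$. By Lemma 8(a), each $Q$ costs $\tilde O(Jp)$.

Round and scale its coefficients to Gaussian integers. Its values at the nodes then have $\tilde O(p)$ bits. A remainder tree modulo a sufficiently large power of two finds them exactly in time $\tilde O((J+H)p)$.

Let $T\ge p$ be the cost of computing $f,\dots,f^{(\nu-1)}$ at one node. The total time is
$$\tilde O\big(HT+p^2/H+p^{3/2}\big).$$
If $T=\tilde O(p)$, take $H\asymp p^{1/2}$. In general, Lemma 7 gives $T=\tilde O(p^{3/2})$, and we take $H\asymp p^{1/4}$. ∎

**Proof of Theorem 3(b).** Take $\lambda=2\pi$. Then $\pi$ cancels from the operator:
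$$L_X=C\big(-i(X/H)D\big).$$
Since $C$ is even, $(2J)!\,L_X$ has integer coefficients of size $p^{O(J)}$. After fixed denominators are cleared, the system for $\Phi$ is arithmetic. The numbers $a$ and $\pi$ occur in the nodes, but not in this system.

By Lemma 8(b), each $Q$ has degree $O(J)$ and $\tilde O(J)$-bit coefficients, and is found in time $\tilde O(J^2)$. Expand its entries in the integral basis and apply Proposition 6 with $m=1$. The evaluations cost $O^*(J^2+Hp)$.

By Lemma 7, the other two tasks cost $\tilde O(Hp)$. Take $H\asymp p^{1/3}$, so that $J\asymp p^{2/3}$. ∎

**Proof of Theorem 3(a).** We use Poisson summation to pass from the lattice $\mathbb Z$ to the lattice $2\pi\mathbb Z$, and then apply (b).

*The dual sum.* Choose $\vartheta>0$ so small that the closed sector $|\arg x|\le\vartheta$ lies strictly inside the sector of $f$ and contains no zero of $q_\nu$. We also take $\tan\vartheta$ rational. Let $\ell_\pm$ be the rays $\arg x=\pm\vartheta$, and put
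$$
g_\pm(\omega)=\int_{\ell_\pm}f(x)e^{\pm i\omega x}\,dx,\qquad G=g_++g_- .
$$
These functions are holomorphic and bounded for $|\arg\omega|\le\vartheta/2$ and $|\omega|\ge1$. Integration by parts gives $g_\pm(\omega)=\pm if(0)/\omega+O(|\omega|^{-2})$ there. Hence $G(\omega)=O(|\omega|^{-2})$.

This estimate remains uniform if $f$ is replaced by $fe^{-\epsilon x}$ with $0\le\epsilon\le1$. Apply Poisson summation to $f(|x|)e^{-\epsilon|x|}$, rotate the integrals onto $\ell_\pm$, and let $\epsilon\downarrow0$. Dominated convergence gives
$$
\mathcal R(f)=\tfrac12f(0)+\sum_{k\ge1}G(2\pi k). \tag{9}
$$

*The dual equations.* Write $q_k=\sum_{j\le d}q_{kj}x^j$, where $d=\deg q_\nu$. The transform of $x^jf^{(k)}$ equals $(\mp i\partial_\omega)^j\big[(\mp i\omega)^kg_\pm\big]$ plus a polynomial of degree less than $\nu$. Hence
$$
\partial_\omega^{\,\nu}\sum_{k,j}q_{kj}(\mp i\partial_\omega)^j\big[(\mp i\omega)^kg_\pm\big]=0 .
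$$
This equation has order $\nu+d$, and its coefficients are polynomials over $\overline{\mathbb Q}$ of degree at most $\nu$. Its leading coefficient is $(\mp i)^d\sum_kq_{kd}(\mp i\omega)^k$, which has degree exactly $\nu$. So the equation is again of the form (1).

Choose an integer $k_0\ge1$ larger than the moduli of its singular points. Put $a=2\pi k_0$ and $f_\pm(x)=g_\pm(a+2\pi x)$. Both $f_\pm$ are admissible, and (9) becomes
$$
\mathcal R(f)=\tfrac12f(0)+\sum_{1\le k<k_0}G(2\pi k)+\frac1{2\pi}\int_a^\infty G+\mathcal R(f_+)+\mathcal R(f_-). \tag{10}
$$
Part (b) handles the last two terms, once the initial values of $g_\pm$ are known. It remains to compute these initial values and the other terms in time $\tilde O(p)$.

*The remaining constants.* We have
$$g_\pm^{(j)}(k_0)=\int_{\ell_\pm}(\pm ix)^jf(x)e^{\pm ik_0x}\,dx.$$
This integral may be truncated at $|x|=O(p)$. The integrand and its antiderivative belong to a fixed arithmetic system whose matrix is bounded along $\ell_\pm$. So Lemma 7 computes it in time $\tilde O(p)$.

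Analytic continuation along fixed paths then gives $\int_{k_0}^aG$, and the values and derivatives of $g_\pm$ at $2\pi,4\pi,\dots,a$. These points are transcendental, so they are not singular.

Finally, $G$ is unchanged when $f$ is replaced by $f-f(0)$. Fubini's theorem then gives
$$
\int_{k_0}^\infty G=\sum_\pm\pm i\int_{\ell_\pm}\frac{f(x)-f(0)}x\,e^{\pm ik_0x}\,dx .
$$
On a short initial segment with a Gaussian rational endpoint, integrate the Taylor series termwise. By linearity in the initial values of $f$, this reduces to geometrically convergent series with P-recursive algebraic terms. Binary splitting sums these in time $\tilde O(p)$. On the rest of each ray, Lemma 7 applies as before. ∎

## 7. Special functions

**Corollary 9.**

*(i) The Hurwitz zeta function $\zeta(s,a)$, and each fixed derivative in $s$, can be computed in time $\tilde O(p^{3/2})$, uniformly on compact subsets of $\{s\ne1,\ \operatorname{Re}a>0\}$. The same bound holds for a fixed Dirichlet $L$-function at arbitrary $s$, and for each fixed zero of $\zeta$.*

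*(ii) Let $s_0$ be algebraic, and let $a$ be any complex number with $\operatorname{Re}a>0$. Each Laurent coefficient of $\zeta(s,a)$ at $s_0$ can be computed in time $O^*(p^{4/3})$. So can $\Gamma(z)$, at every complex $z$ other than a pole.*

*(iii) Let $F$ satisfy a linear differential equation over $\overline{\mathbb Q}(x)$ that is regular at infinity, and let its expansion at infinity have algebraic coefficients. For fixed large $k_0$, each Laurent coefficient of $\sum_{k\ge k_0}F(k)k^{-s}$ at an algebraic point can be computed in time $O^*(p^{4/3})$.*

*(iv) The $L$-function of Ramanujan's cusp form $\Delta$ can be computed at every complex $s$ in time $O(p^{2-c})$, for an absolute constant $c>0$.*

Part (ii) includes the Stieltjes and Glaisher–Kinkelin constants. Part (iii) is the class of summands studied in [12]. It includes Khinchin's constant $K$, through
$$\log K\,\log2=-\sum_{k\ge2}\log(1-1/k)\log(1+1/k).$$

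*Proof.* For $\operatorname{Re}s>1$,
$$
\zeta(s,a)=\frac{a^{1-s}}{s-1}+\mathcal R\big((x+a)^{-s}\big).
$$
By (4), the last term is entire in $s$ and may be differentiated under $\mathcal R$. The function $y^{-s}\log^jy$ is annihilated by $(y\partial_y+s)^{j+1}$, which is of the form (1).

(i) The summands are elementary, so the second bound of Theorem 2 applies. All estimates are uniform on compact sets of parameters. Dirichlet $L$-functions are finite combinations of Hurwitz zeta functions. For a zero of multiplicity $r$, apply Newton's method to $\zeta^{(r-1)}$, doubling the precision at each step.

(ii) Put $y=2\pi a+2\pi x$. Then $(x+a)^{-s_0}\log^j(x+a)$ is a linear combination of the functions $y^{-s_0}\log^ky$, with elementary constants as coefficients. Apply Theorem 3(b). For the gamma function, use $\Gamma(z+1)=z\Gamma(z)$ and Lerch's formula
$$\log\Gamma(a)=\partial_s\zeta(0,a)+\tfrac12\log2\pi.$$

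(iii) The series equals
$$\mathcal R\big(F(k_0+x)(k_0+x)^{-s}\big)+\int_{k_0}^\infty F(x)x^{-s}\,dx,$$
where the integral is continued meromorphically in $s$. Theorem 3(a) applies to the first term and its derivatives in $s$.

The initial values at $k_0$, and the Laurent coefficients of the integral, are obtained termwise from the convergent expansion of $F$ at infinity. Up to elementary factors, they are geometrically convergent series with P-recursive algebraic terms. Binary splitting computes them in time $\tilde O(p)$.

(iv) We have
$$(2\pi)^{-s}\Gamma(s)L(\Delta,s)=\int_1^\infty\Delta(ix)\,(x^{s-1}+x^{11-s})\,dx,$$
and the integral may be truncated at $x=p$. Here $1728\Delta=E_4^3-E_6^2$, and the Eisenstein series $E_2,E_4,E_6$ satisfy Ramanujan's polynomial differential equations.

For $x\ge1$, each of these series needs $O(p)$ terms, with integer coefficients of $O(\log p)$ bits that can be found by a sieve. Proposition 6 therefore evaluates them in time $O^*(p)$. Adjoin $x^{s-1}$, $x^{11-s}$, $1/x$, $s$ and $\pi$ to the system, shift $x$ by 1, and apply Theorem 1(b). Part (ii) supplies the gamma factor; at its poles, $L(\Delta,s)=0$. ∎

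**Scope.** These are asymptotic results, and I have not implemented the algorithms. Theorem 2 uses only standard fast arithmetic. Theorems 1 and 3 depend on Proposition 6, whose implied constants are large.
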